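\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ARB}{\mathsf{ARB}}
\newcommand{\SRC}{\mathsf{SRC}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{Minimum Arborescences and Monotone Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pure dynamic program is a circuit that combines the input weights of an optimization problem using $\min$, $\max$ and $+$. Jukna and Seiwert showed that such circuits compute the weight of a minimum spanning tree with $O(n^3)$ gates, although exponentially many gates are needed without $\max$. The directed version, the minimum arborescence problem, has circuits of size $O(n^3)$ when subtraction is allowed. Whether it has small $(\min,\max,+)$ circuits has remained open.

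We prove that it does not. Any such circuit that approximates the minimum weight of an arborescence within a factor $\alpha$ has size $2^{\widetilde\Omega(\sqrt{n/\alpha})}$. This holds even if all weights are $0$ or $1$ and the gates are arbitrary nondecreasing real functions. Thus exact computation takes $2^{\widetilde\Omega(\sqrt n)}$ gates, and even the factor $n^{1-\epsilon}$ takes exponentially many, whereas $O(n^3)$ gates achieve the factor $n$.

It follows that subtraction is exponentially more powerful than $\max$ as an extension of $(\min,+)$ circuits for minimization problems. We also obtain exponential lower bounds for monotone neural networks, and for monotone Boolean circuits that decide whether a digraph can be reached from $k$ of its vertices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Lower bounds for an algorithmic paradigm tell us when to stop looking for an algorithm of a given kind. Dynamic programming is well suited to such results, because many of its classical examples never branch on the input. The Bellman--Ford, Floyd--Warshall and Held--Karp algorithms each evaluate a fixed recursion in $\min$ and $+$. They are therefore circuits, and their limitations can be studied with the tools of circuit complexity~\cite{JS82,Juk23}. In this paper we ask how much is gained when a recursion may use both $\min$ and $\max$.

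Spanning trees are the standard test for this question. Both the undirected minimum spanning tree problem and its directed version require $(\min,+)$ circuits of exponential size~\cite{JS82,JS19}. Both have circuits of size $O(n^3)$ once subtraction is available, by a theorem of Fomin, Grigoriev and Koshevoy~\cite{FGK16}. Jukna and Seiwert~\cite{JS20} showed that in the undirected case $\max$ can take the place of subtraction. This left open whether the same is true in the directed case and, more generally, whether $(\min,\max,+)$ circuits are as powerful as $(\min,+,-)$ circuits on minimization problems. (See~\cite{JS20} and the discussion of extended tropical circuits in~\cite{Juk23}.)

The directed problem asks for a cheapest \emph{arborescence}, that is, a spanning tree whose arcs point away from a given root. It is solved in polynomial time by the algorithm of Chu, Liu and Edmonds~\cite{CL65,Edm67}. The two usual routes to a lower bound do not apply to it. Arguments for $(\min,+)$ circuits count the linear forms produced at each gate, and they break down in the presence of $\max$. Arguments that pass to the Boolean feasibility problem do tolerate $\max$, but the existence of an arborescence is just reachability, which has small monotone circuits.

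We find a hard Boolean problem in the \emph{value} of the optimum. A monotone substitution turns a hypergraph into arc weights so that a large matching forces every arborescence to be expensive, while a hypergraph made of a few stars admits a cheap one. We then show that monotone circuits cannot tell these two kinds of hypergraphs apart.

\paragraph{Our results}

Our main result (Theorem~\ref{th:main}) is that approximating the minimum arborescence weight on $n$ vertices within a factor $\alpha$ requires $(\min,\max,+)$ circuits of size $2^{\Omega(\sqrt{n/\alpha}/\log^{7/2}n)}$. The proof uses only weights $0$ and $1$. It applies to all \emph{monotone real circuits}, so no other nondecreasing operation on two arguments would help. This answers both questions above in the negative (Corollary~\ref{cor:hierarchy}).

Next, we show that the range of approximation factors is essentially optimal. For $2\le\alpha\le n$, the factor $\alpha$ is achieved with $2^{O((n/\alpha)\log n)}$ gates (Theorem~\ref{th:upper}). Hence the best factor achievable in polynomial size is $n^{1-o(1)}$, in contrast with the factor $1$ for undirected graphs.

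Finally, we give two applications. Deciding whether $k$ vertices suffice to reach all vertices of a digraph requires monotone Boolean circuits of size $2^{\widetilde\Omega(\sqrt n)}$, although it only amounts to counting source components. In addition, the minimum arborescence weight is a monotone concave function with ReLU networks of size $O(n^3)$ that no small monotone network approximates within $n^{1-\epsilon}$, whatever its activation functions.

\paragraph{Related work}

Jerrum and Snir~\cite{JS82} proved a $2^{\Omega(n)}$ lower bound for $(\min,+)$ circuits computing minimum arborescences, and Jukna and Seiwert~\cite{JS19} proved a $2^{\Omega(\sqrt n)}$ bound for undirected spanning trees. The $(\min,\max,+)$ circuit of~\cite{JS20} adds up bottleneck distances, building on Maggs and Plotkin~\cite{MP88}. Hertrich and Stargalla~\cite{HS26} recently studied tropical circuits extended by multiplication with positive constants, in connection with monotone neural networks. Those circuits use only one of $\min$ and $\max$, and they are a special case of monotone real circuits.

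Our proof uses Razborov's approximation method~\cite{Raz85}. Lower bounds were first extended to real gates by Pudl\'ak~\cite{Pud97} and by Haken and Cook~\cite{HC99}, and our real-valued approximators are in the spirit of Pudl\'ak's. We simplify approximators with robust sunflowers, following Rossman~\cite{Ros14} and Cavalar, Kumar and Rossman~\cite{CKR22}. The one substantial result that the lower bound takes as a black box is the spread lemma, which originates with Alweiss, Lovett, Wu and Zhang~\cite{ALWZ21}.

The closest Boolean result is the exponential monotone lower bound for bipartite perfect matching of Cavalar, G\"o\"os, Riazanov, Sofronova and Sokolov~\cite{CGRSS25}, which also finds sunflowers in families of matchings.\footnote{We also recall a subsequent note of Rao that improves the exponent by applying the spread lemma to matchings. Neither result is used here.} The graphs without a perfect matching in that proof are dense. Our substitution needs very sparse instances, in which each vertex is attached to a single center. The main new step is to show that these still contain a member of any sufficiently spread family of matchings (Theorem~\ref{th:hit}). For this we use a replacement argument that goes back to McDiarmid~\cite{McD80}.

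Exponential gaps between monotone and general Boolean circuits have been known since Tardos~\cite{Tar88}, and Mikulincer and Reichman~\cite{MR22} proved such a gap for threshold networks on real inputs. The point of our separation is that the hard function is a minimization problem with a small exact $(\min,+,-)$ circuit.

\paragraph{Organization}

Section~\ref{sec:prelim} defines the models and states the spread lemma. Section~\ref{sec:hyper} relates arborescences to hypergraph matchings and proves the main property of random stars. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:apps} derives its consequences. Two lemmas from Section~\ref{sec:hyper} are proved in Appendix~\ref{sec:proofs}. Appendix~\ref{sec:upper} gives the circuit constructions.

\section{Preliminaries}
\label{sec:prelim}

Our notation is as follows.

\medskip
\begin{tabular}{|l}
$[n]=\{1,\ldots,n\}$, and $\log$ is the logarithm to base $2$.\\
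$\ind[P]$ is $1$ if the statement $P$ is true and $0$ otherwise.\\
A \emph{$p$-random subset} contains each element independently with probability $p$.\\
$\widetilde\Omega(\cdot)$ hides factors polylogarithmic in $n$.
\end{tabular}

\medskip
We use the Chernoff bound in the form $\Pr[Z<\mu/2]\le e^{-\mu/8}$, where $Z$ is binomial with mean $\mu$.

\subsection{Circuits and arborescences}

\begin{definition}
A \emph{circuit} is a directed acyclic graph with one output node. Its sources hold variables or real constants, and every other node is a \emph{gate} that applies a function $\phi:\RR^2\to\RR$ to the values of two earlier nodes. Its \emph{size} is the number of gates. In a \emph{monotone real circuit}, each $\phi$ is an arbitrary function that is nondecreasing in both arguments.
\end{definition}

In particular, $(\min,\max,+)$ circuits and monotone Boolean circuits are monotone real circuits.

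\begin{definition}
Consider the digraph on $\{0\}\cup[n]$ with an arc $uv$ of weight $x_{uv}\ge0$ for every $v\in[n]$ and every $u\ne v$. An \emph{arborescence} is a set of $n$ arcs along which every vertex is reachable from $0$. We write
\[
\ARB_n(\vec x)=\min_{T}\sum_{uv\in T}x_{uv},
\]
where $T$ ranges over all arborescences. A circuit $C$ \emph{approximates $\ARB_n$ within $\alpha$} on a set of inputs if $\ARB_n(\vec x)\le C(\vec x)\le\alpha\cdot\ARB_n(\vec x)$ for every $\vec x$ in that set.
\end{definition}

\subsection{Problem classes}

\begin{definition}
A \emph{minimization problem} is a sequence of functions of nonnegative weights, each of which is a minimum of linear forms with coefficients in $\{0,1\}$. For a list $O$ of operations, $\DP(O)$ is the class of minimization problems computed by circuits over $O$ whose size is polynomial in the number of weights.
\end{definition}

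Since $\max(a,b)=a+b-\min(a,b)$, we have $\DP(\min,\max,+)\subseteq\DP(\min,+,-)$.

\subsection{Spread families}

\begin{definition}
A family of $\ell$-element sets is \emph{$r$-spread} if it has at least $r^\ell$ members and every nonempty set $T$ is contained in at most $r^{\ell-|T|}$ of them.
\end{definition}

\begin{theorem}[Spread lemma \cite{ALWZ21,Rao20,BCW21}]
\label{th:spread}
There is an integer $C_0\ge1$ with the following property. Let $0<p,\epsilon\le1/2$, $\ell\ge1$ and $r\ge C_0p^{-1}\ln(\ell/\epsilon)$. If a family of $\ell$-element sets is $r$-spread, then a $p$-random subset of the ground set contains one of its members with probability at least $1-\epsilon$.
\end{theorem}

This is stated in~\cite{BCW21} for $\ell\ge2$ and with equality in the condition on $r$. Larger $r$ is handled by decreasing $p$, and the case $\ell=1$ is the inequality $(1-p)^r\le\epsilon$.

\section{Arborescences vs.\ hypergraph matchings}
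\label{sec:hyper}

In this section, we define the two kinds of inputs used in the lower bound and prove the property of the cheap inputs on which the argument rests.

Let $n\ge2$, $c=\lceil\log n\rceil+2$ and $m=\lfloor n/c\rfloor$. Fix disjoint sets $V_1,\ldots,V_c\subseteq[n]$ of size $m$, called \emph{parts}, and let $V$ be their union. An \emph{edge} is a set consisting of one vertex from each part, and $\mathcal E$ is the set of all $m^c$ edges. A \emph{hypergraph} is a subset of $\mathcal E$, and a \emph{matching} is a hypergraph whose edges are pairwise disjoint.

\begin{definition}
The weights $\vec x(H)$ of a hypergraph $H$ charge for entering an edge:
\[
x_{uv}(H)=\ind[\text{some } e\in H \text{ has } v\in e \text{ and } u\notin e].
\]
\end{definition}

\begin{definition}
A \emph{$k$-star system} is specified by \emph{centers} $r_1,\ldots,r_k\in V$, not necessarily distinct, and a coloring $\chi:V\to[k]$. It is the hypergraph
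\[
A=\{e\in\mathcal E:\text{ for some } i\in[k],\ r_i\in e \text{ and } \chi(v)=i \text{ for all } v\in e\setminus\{r_i\}\}.
\]
In a \emph{random} $k$-star system, all centers and colors are independent and uniform.
\end{definition}

\begin{lemma}
\label{lem:values}
If $B$ is a matching and $A$ is a $k$-star system, then
\[
\ARB_n(\vec x(B))\ge|B|,\qquad \ARB_n(\vec x(A))\le k.
\]
More precisely, under $\vec x(A)$ every vertex of $[n]$ other than a center has an incoming arc of weight $0$ from a center.
\end{lemma}

\begin{proof}
For each $e\in B$, an arborescence contains an arc that enters $e$ from outside. These arcs have weight $1$, and they are distinct because the edges of $B$ are disjoint.

Now let $v\in V$ be a vertex that is not a center. Every edge of $A$ containing $v$ also contains $r_{\chi(v)}$, so the arc from $r_{\chi(v)}$ to $v$ has weight $0$. All arcs into $[n]\setminus V$ have weight $0$ as well. Joining the centers directly to $0$ completes an arborescence of weight at most $k$.
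\end{proof}

The remaining parameters are determined by an integer $w\ge1$:
\begin{equation}
\label{eq:params}
\lambda=\lceil4cw\ln n\rceil,\quad k=256c\lambda,\quad s=\Big\lfloor\frac m{2k}\Big\rfloor,\quad b=\Big\lfloor\frac s{2C_0}\Big\rfloor,\quad p=\frac{4s}{m^c},\quad \kappa=\frac{C_0}p.
\end{equation}
We call $w$ \emph{admissible} if $b>k$, and we fix an admissible $w$ until the end of the proof of Theorem~\ref{th:separate}. The following inequalities are then immediate:
\begin{equation}
\label{eq:facts}
\lambda\ge2w,\qquad 512c\le s\le2^{c-2},\qquad m\ge4cw,\qquad p\le1/2.
\end{equation}

A star system has no matching with more than $k$ edges, so globally it looks nothing like a hypergraph with independent edges. Nevertheless, it satisfies the conclusion of the spread lemma for families of small matchings.

\begin{theorem}
\label{th:hit}
Let $1\le\ell\le2w$, and let $\mathcal P$ be a $\kappa$-spread family of matchings with $\ell$ edges each. Then a random $k$-star system $A$ satisfies
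\[
\Pr[\text{no } P\in\mathcal P \text{ is contained in } A]\le2e^{-\lambda}.
\]
\end{theorem}

The proof uses two lemmas, both proved in Appendix~\ref{sec:proofs}. The first allows us to compare random sets one block at a time.

\begin{lemma}[cf.~\cite{McD80}]
\label{lem:replace}
Let $U_1,\ldots,U_N$ be disjoint finite sets, called blocks, and let $\mathcal W$ be a family of sets, each with at most one element in every block. Let $X_i\subseteq U_i$ be independent random sets, and likewise $Y_i\subseteq U_i$. Suppose that $\Pr[X_i\cap E\ne\emptyset]\ge\Pr[Y_i\cap E\ne\emptyset]$ for all $i$ and all $E\subseteq U_i$. Then
\[
\Pr\Big[\bigcup_iX_i\text{ contains a member of }\mathcal W\Big]\ge\Pr\Big[\bigcup_iY_i\text{ contains a member of }\mathcal W\Big].
\]
\end{lemma}

The second concerns a single star. For $r\in V$ and $S\subseteq V$, let $H(r,S)$ be the set of edges $e$ with $r\in e$ and $e\setminus\{r\}\subseteq S$.

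\begin{lemma}
\label{lem:star}
Let $r\in V$ be uniform, and let $S$ be an independent $(1/k)$-random subset of $V$. Then every $E\subseteq\mathcal E$ satisfies
\[
\Pr[H(r,S)\cap E\ne\emptyset]\ge\frac{\min\{1,p|E|\}}{32c}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:hit}]
A \emph{colored member} is a matching $P\in\mathcal P$ together with an injection $\pi:P\to[k]$. We identify it with the set $\{(e,\pi(e)):e\in P\}\subseteq\mathcal E\times[k]$. Given hypergraphs $H_1,\ldots,H_k$, say that it \emph{appears} if $e\in H_{\pi(e)}$ for all $e\in P$. Since $A$ is the union of the hypergraphs $H_i=H(r_i,\chi^{-1}(i))$, it suffices to show that some colored member appears with probability at least $1-2e^{-\lambda}$. We change the distribution of $(H_1,\ldots,H_k)$ twice, without increasing this probability.

First, we make the stars independent. Fix the centers. A colored member can appear only if $r_{\pi(e)}\in e$ for all $e\in P$. In that case it appears exactly when the graph of $\chi$ contains the set
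\[
\{(v,\pi(e)):e\in P,\ v\in e\setminus\{r_{\pi(e)}\}\}\subseteq V\times[k].
\]
As $P$ is a matching, this set has at most one element in each block $\{v\}\times[k]$. A uniform color lies in a given set $E\subseteq[k]$ with probability $|E|/k$, while a $(1/k)$-random set of colors meets $E$ with probability at most $|E|/k$. By Lemma~\ref{lem:replace}, we may therefore give every vertex a $(1/k)$-random set of colors instead of a single color. After this change $H_i=H(r_i,S_i)$, where the pairs $(r_i,S_i)$ are independent and distributed as in Lemma~\ref{lem:star}.

Second, we replace the stars by random hypergraphs. Declare each color \emph{active} independently with probability $1/(32c)$. Let $Y_i$ be a $p$-random subset of $\mathcal E$ if $i$ is active, and let it be empty otherwise. By Lemma~\ref{lem:star}, every $E\subseteq\mathcal E$ satisfies
\[
\Pr[Y_i\cap E\ne\emptyset]\le\frac{\min\{1,p|E|\}}{32c}\le\Pr[H_i\cap E\ne\emptyset].
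\]
As $\pi$ is injective, a colored member has at most one element in each block $\mathcal E\times\{i\}$. So Lemma~\ref{lem:replace} lets us replace $(H_1,\ldots,H_k)$ by $(Y_1,\ldots,Y_k)$.

It remains to apply the spread lemma. The number $a$ of active colors has mean $8\lambda$, so $a\ge4\lambda$ except with probability $e^{-\lambda}$. Fix such a set of active colors, and let $\gamma$ be the geometric mean of $a,a-1,\ldots,a-\ell+1$. Since $\ell\le\lambda$, we have $\gamma\ge2\lambda$. There are $|\mathcal P|\gamma^\ell\ge(\kappa\gamma)^\ell$ colored members that use only active colors. Any set of $t$ pairs, $1\le t\le\ell$, is contained in at most
\[
\kappa^{\ell-t}\prod_{j=t}^{\ell-1}(a-j)\le(\kappa\gamma)^{\ell-t}
\]
of them. Thus they form a $\kappa\gamma$-spread family, and
\[
\kappa\gamma\ge2C_0\lambda/p\ge C_0p^{-1}\ln(\ell e^{\lambda}).
\]
By Theorem~\ref{th:spread}, one of them appears except with probability $e^{-\lambda}$.
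\end{proof}

\section{Arborescences vs.\ monotone circuits}
\label{sec:lower}

In this section, we show that small monotone real circuits cannot separate matchings from star systems. Let $A$ be a random $k$-star system, and let $B$ be a uniformly random matching with $b$ edges.

\subsection{Approximators}

\begin{definition}
A \emph{table of width $d$} is a real-valued function $g$ on the matchings with at most $d$ edges, including the empty one, that is nondecreasing under inclusion. These matchings are its \emph{terms}. Its value on a hypergraph $H$ is
\[
\widehat g(H)=\max\{g(T):T\subseteq H\text{ is a term}\}.
\]
A nonempty term $T$ is \emph{essential} if $g(T)>g(T')$ for all $T'\subsetneq T$. The table is \emph{reduced} if, for each $\ell\ge1$, at most $\kappa^\ell$ terms of size $\ell$ are essential.
\end{definition}

A minimal term attaining the maximum in $\widehat g(H)$ is either empty or essential. The next lemma shows that $B$ rarely contains an essential term of a reduced table.

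\begin{lemma}
\label{lem:matching}
Let $g$ be a reduced table of width at most $2w$. For every integer $d\ge0$,
\[
\Pr[B\text{ contains an essential term with more than $d$ edges}]\le4^{-d}/3.
\]
\end{lemma}

\begin{proof}
We can generate $B$ by choosing an independent uniform injection $[b]\to V_i$ for each part. Hence a matching $T$ with $\ell\le2w$ edges satisfies
\[
\Pr[T\subseteq B]=\prod_{j=0}^{\ell-1}\frac{b-j}{(m-j)^c}\le\Big(\frac{2b}{m^c}\Big)^\ell,
\]
because $(1-2w/m)^c\ge1-2cw/m\ge1/2$ by~\eqref{eq:facts}. By~\eqref{eq:params}, $\kappa\cdot2b/m^c=C_0b/(2s)\le1/4$. The union bound gives $\sum_{\ell>d}4^{-\ell}=4^{-d}/3$.
\end{proof}

On the other hand, any table can be made reduced in a way that $A$ is unlikely to notice.

\begin{lemma}
\label{lem:reduce}
For every table $h$ of width $2w$, there is a reduced table $h^*\ge h$ of width $2w$ such that
\[
\Pr\big[\widehat{h^*}(A)\ne\widehat h(A)\big]\le4^{-w}/2.
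\]
\end{lemma}

\begin{proof}
Suppose that $h$ is not reduced, so that for some $\ell$ the family $\mathcal F$ of essential terms of size $\ell$ has more than $\kappa^\ell$ members. Choose an inclusion-maximal set $K$ of edges that is contained in more than $\kappa^{\ell-|K|}$ members of $\mathcal F$. The empty set has this property and no set of size at least $\ell$ does, so $K$ exists and $|K|<\ell$. By maximality,
\[
\mathcal P=\{T\setminus K:K\subseteq T\in\mathcal F\}
\]
is a $\kappa$-spread family of matchings of size $\ell-|K|$. Let $\tau=\min_{P\in\mathcal P}h(K\cup P)$. The terms $K\cup P$ are essential, so $\tau>h(K)$. Define a new table by
\[
h'(T)=\begin{cases}\max\{h(T),\tau\}&\text{if }T\supseteq K,\\ h(T)&\text{otherwise.}\end{cases}
\]

Suppose that $A$ contains some $P\in\mathcal P$. If $K\not\subseteq A$, then no term contained in $A$ has changed its value. If $K\subseteq A$, then already $\widehat h(A)\ge h(K\cup P)\ge\tau$. In both cases $\widehat{h'}(A)=\widehat h(A)$. By Theorem~\ref{th:hit}, this equality fails with probability at most $2e^{-\lambda}$.

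We repeat this step until the table is reduced. To bound the number of steps, consider the sum of the sizes of all essential terms. A term $T\ne K$ whose value increases is not essential for $h'$, since $h'(T)=\tau=h'(K)$. A term whose value is unchanged can be essential for $h'$ only if it was essential for $h$. So $K$ is the only term that can become essential. Meanwhile, the larger term $K\cup P$ attaining the value $\tau$ stops being essential. The sum therefore drops by at least $1$ in each step.

There are at most $(m^c+1)^{2w}\le n^{2cw}$ terms, so the process ends within $2wn^{2cw}$ steps. Note that it does not depend on $A$. The total error probability is at most
\[
4wn^{2cw}e^{-\lambda}\le4wn^{-2cw}\le4w\cdot64^{-w}\le4^{-w}/2.\qedhere
\]
\end{proof}

\subsection{The lower bound}

\begin{theorem}
\label{th:separate}
Let $w$ be admissible, and let $C$ be a monotone real circuit of size at most $4^w$ in the variables $x_{uv}$. Then there are a matching $B$ with $b$ edges and a $k$-star system $A$ such that
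\[
C(\vec x(B))\le C(\vec x(A)).
\]
\end{theorem}

\begin{proof}
We may assume that the output node is a gate, since otherwise $C$ is equivalent to a circuit with a single gate. We assign a table of width $w$ to each node, in topological order. A constant receives the constant table. The variable $x_{uv}$ receives $g(T)=x_{uv}(T)$, which satisfies $\widehat g(H)=x_{uv}(H)$ for every hypergraph $H$.

Consider a gate $\phi$ whose inputs have tables $g_1$ and $g_2$. Define a table of width $2w$ by $h(T)=\phi(\widehat{g_1}(T),\widehat{g_2}(T))$. By monotonicity,
\begin{equation}
\label{eq:gate}
\widehat h(H)\le\phi\big(\widehat{g_1}(H),\widehat{g_2}(H)\big)
\end{equation}
for every hypergraph $H$. If $H$ is a matching, then equality holds, because the union of two terms attaining $\widehat{g_1}(H)$ and $\widehat{g_2}(H)$ is a matching with at most $2w$ edges. Take $h^*$ from Lemma~\ref{lem:reduce}, and assign to the gate the restriction $g$ of $h^*$ to terms with at most $w$ edges. This table is reduced. Let $g_{\rm out}$ be the table of the output gate.

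By Lemma~\ref{lem:reduce} and a union bound, with probability at least $1/2$ we have $\widehat{h^*}(A)=\widehat h(A)$ at every gate. Fix such an $A$. Then $\widehat g(A)\le\widehat h(A)$ at every gate, and induction using~\eqref{eq:gate} gives
\[
g_{\rm out}(\emptyset)\le\widehat{g_{\rm out}}(A)\le C(\vec x(A)).
\]

Now apply Lemma~\ref{lem:matching} with $d=w$ to each table $h^*$, and with $d=0$ to $g_{\rm out}$. With probability at least $1/3$, the matching $B$ contains no essential term of any $h^*$ with more than $w$ edges, and no essential term of $g_{\rm out}$ at all. Fix such a $B$. Then $\widehat g(B)=\widehat{h^*}(B)\ge\widehat h(B)$ at every gate, and induction using equality in~\eqref{eq:gate} gives
\[
C(\vec x(B))\le\widehat{g_{\rm out}}(B)=g_{\rm out}(\emptyset).
\]
The two displayed inequalities prove the theorem.
\end{proof}

\begin{theorem}
\label{th:main}
\[
\ARB\notin\DP(\min,\max,+).
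\]
More precisely, let $n$ be sufficiently large and let $1\le\alpha\le n/\log^8n$. Every monotone real circuit that approximates $\ARB_n$ within $\alpha$ on weights from $\{0,1\}$ has size
\[
2^{\Omega\left(\sqrt{n/\alpha}\,/\log^{7/2}n\right)},
\]
where the implied constant is absolute.
\end{theorem}

\begin{proof}
In~\eqref{eq:params} we have $k=O(w\log^3n)$ and $m=\Omega(n/\log n)$. So for a small enough absolute constant $\delta>0$, the choice
\[
w=\big\lfloor\delta\sqrt{n/\alpha}\,/\log^{7/2}n\big\rfloor
\]
gives $m\ge8C_0\alpha k^2$. The assumption on $\alpha$ gives $w\ge1$ for large $n$. Then $b=\lfloor m/(4C_0k)\rfloor>\alpha k$, and in particular $w$ is admissible. If $C$ approximates $\ARB_n$ within $\alpha$, then Lemma~\ref{lem:values} shows that
\[
C(\vec x(B))\ge b>\alpha k\ge C(\vec x(A))
\]
for all matchings $B$ with $b$ edges and all $k$-star systems $A$. By Theorem~\ref{th:separate}, $C$ has more than $4^w$ gates.
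\end{proof}

\begin{remark}
The bound for $\alpha=1$ also holds for the \emph{maximum} weight of an arborescence, which equals $n-\ARB_n(\vec 1-\vec x)$ on weights from $\{0,1\}$. Indeed, given a circuit $C$ for it, replace each gate $\phi(y,z)$ by $1-\phi(1-y,1-z)$ and each constant $\theta$ by $1-\theta$. The result is a monotone real circuit for $1-C(\vec 1-\vec x)=\ARB_n(\vec x)+1-n$.
\end{remark}

\section{New separations for monotone computation}
\label{sec:apps}

In this section, we compare Theorem~\ref{th:main} with upper bounds and carry it over to two other models.

\subsection{Maximum vs.\ subtraction}

The following upper bound is known. We recall its short proof in Appendix~\ref{sec:upper}.

\begin{theorem}[\cite{FGK16}]
\label{th:fgk}
$\ARB_n$ is computed by a $(\min,+,-)$ circuit of size $O(n^3)$.
\end{theorem}

\begin{corollary}
\label{cor:hierarchy}
\[
\DP(\min,+)\subsetneq\DP(\min,\max,+)\subsetneq\DP(\min,+,-).
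\]
\end{corollary}

\begin{proof}
The first separation is given by undirected spanning trees~\cite{JS19,JS20}. The second is given by directed spanning trees, by Theorems~\ref{th:main} and~\ref{th:fgk}.
\end{proof}

\subsection{The best approximation factor}

The next theorem, proved in Appendix~\ref{sec:upper}, shows that $n/\alpha$ is the right parameter in Theorem~\ref{th:main}.

\begin{theorem}
\label{th:upper}
On all nonnegative weights, $(\min,\max,+)$ circuits approximate $\ARB_n$ within $n$ in size $O(n^3)$, and within any $2\le\alpha\le n$ in size $2^{O((n/\alpha)\log n)}$.
\end{theorem}

Thus, for fixed $0<\epsilon<1$, the logarithm of the size needed for the factor $n^{1-\epsilon}$ lies between $n^{\epsilon/2-o(1)}$ and $n^{\epsilon+o(1)}$.

\subsection{Boolean circuits and neural networks}

Let $\SRC_{n,k}$ be the monotone Boolean function that accepts a digraph on $[n]$ if some set of at most $k$ vertices reaches every vertex. Equivalently, at most $k$ strong components have no incoming arc, which can be checked in linear time.

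\begin{corollary}
For some $k=k(n)$, every monotone Boolean circuit for $\SRC_{n,k}$ has size $2^{\Omega(\sqrt n/\log^{7/2}n)}$.
\end{corollary}

\begin{proof}
Choose $w$ and $k$ as in the proof of Theorem~\ref{th:main}, with $\alpha=1$. In a circuit for $\SRC_{n,k}$, exchange AND with OR and $0$ with $1$. This gives a monotone circuit $C$ such that $C(\vec x)=0$ exactly when $\SRC_{n,k}$ accepts the digraph formed by the arcs of weight $0$ within $[n]$.

For a $k$-star system $A$, the centers reach every vertex by Lemma~\ref{lem:values}, so $C(\vec x(A))=0$. For a matching $B$ with $b>k$ edges, no arc of weight $0$ enters any of these $b$ disjoint sets, so $C(\vec x(B))=1$. Now apply Theorem~\ref{th:separate}.
\end{proof}

A \emph{monotone network} is a feedforward network in which each neuron either applies a nondecreasing activation function to an affine combination of earlier nodes with nonnegative coefficients, or takes the minimum or maximum of earlier nodes.

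\begin{corollary}
$\ARB_n$ is computed exactly by a ReLU network with $O(n^3)$ neurons. For fixed $0<\epsilon\le1$, every monotone network that approximates it within $n^{1-\epsilon}$ has $2^{\widetilde\Omega(n^{\epsilon/2})}$ neurons.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{th:fgk} and the identity $\min(y,z)=y-\max(0,y-z)$. A monotone network with $N$ neurons is a monotone real circuit of size $O(N(N+n^2))$, so the second follows from Theorem~\ref{th:main}.
\end{proof}

\section{Conclusion}

We have shown that pure dynamic programs, which solve the minimum spanning tree problem exactly, cannot efficiently approximate its directed version within any factor $n^{1-\epsilon}$. The exact exponent remains open. Is the $(\min,\max,+)$ complexity of $\ARB_n$ equal to $2^{\Theta(n)}$, as its $(\min,+)$ complexity is? Our parameters need both $k\ge w$ and $n/k\ge b>k$, so a different argument seems necessary to pass $2^{\sqrt n}$. Weights other than $0$ and $1$ might help. It would also be interesting to know whether some minimization problem is hard for $(\min,\max,+)$ circuits but easy for general monotone real circuits.

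\begin{thebibliography}{99}

\bibitem{ALWZ21} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Annals of Mathematics}, 194, 2021.

\bibitem{BCW21} T.~Bell, S.~Chueluecha, and L.~Warnke. Note on sunflowers. \emph{Discrete Mathematics}, 344, 2021.

\bibitem{CGRSS25} B.~Cavalar, M.~G\"o\"os, A.~Riazanov, A.~Sofronova, and D.~Sokolov. Monotone circuit complexity of matching. Preprint, 2025.

\bibitem{CKR22} B.~Cavalar, M.~Kumar, and B.~Rossman. Monotone circuit lower bounds from robust sunflowers. \emph{Algorithmica}, 84, 2022.

\bibitem{CL65} Y.~J. Chu and T.~H. Liu. On the shortest arborescence of a directed graph. \emph{Scientia Sinica}, 14, 1965.

\bibitem{Edm67} J.~Edmonds. Optimum branchings. \emph{Journal of Research of the National Bureau of Standards}, 71B, 1967.

\bibitem{FGK16} S.~Fomin, D.~Grigoriev, and G.~Koshevoy. Subtraction-free complexity, cluster transformations, and spanning trees. \emph{Foundations of Computational Mathematics}, 16, 2016.

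\bibitem{HC99} A.~Haken and S.~A. Cook. An exponential lower bound for the size of monotone real circuits. \emph{Journal of Computer and System Sciences}, 58, 1999.

\bibitem{HS26} C.~Hertrich and M.~Stargalla. Tropical circuits with scalar multiplication gates. arXiv:2607.11540, 2026.

\bibitem{JS82} M.~Jerrum and M.~Snir. Some exact complexity results for straight-line computations over semirings. \emph{Journal of the ACM}, 29, 1982.

\bibitem{Juk23} S.~Jukna. \emph{Tropical Circuit Complexity: Limits of Pure Dynamic Programming}. Springer, 2023.

\bibitem{JS19} S.~Jukna and H.~Seiwert. Greedy can beat pure dynamic programming. \emph{Information Processing Letters}, 142, 2019.

\bibitem{JS20} S.~Jukna and H.~Seiwert. Sorting can exponentially speed up pure dynamic programming. \emph{Information Processing Letters}, 159--160, 2020.

\bibitem{MP88} B.~M. Maggs and S.~A. Plotkin. Minimum-cost spanning tree as a path-finding problem. \emph{Information Processing Letters}, 26, 1988.

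\bibitem{McD80} C.~McDiarmid. Clutter percolation and random graphs. \emph{Mathematical Programming Study}, 13, 1980.

\bibitem{MR22} D.~Mikulincer and D.~Reichman. Size and depth of monotone neural networks: interpolation and approximation. In \emph{NeurIPS}, 2022.

\bibitem{Pud97} P.~Pudl\'ak. Lower bounds for resolution and cutting plane proofs and monotone computations. \emph{Journal of Symbolic Logic}, 62, 1997.

\bibitem{Rao20} A.~Rao. Coding for sunflowers. \emph{Discrete Analysis}, 2020:2.

\bibitem{Raz85} A.~A. Razborov. Lower bounds on the monotone complexity of some Boolean functions. \emph{Doklady Akademii Nauk SSSR}, 281, 1985.

\bibitem{Ros14} B.~Rossman. The monotone complexity of $k$-clique on random graphs. \emph{SIAM Journal on Computing}, 43, 2014.

\bibitem{Tar88} \'E.~Tardos. The gap between monotone and non-monotone circuit complexity is exponential. \emph{Combinatorica}, 8, 1988.

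\end{thebibliography}

\appendix

\section{Omitted proofs}
\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:replace}}

\begin{proof}
Take all $2N$ random sets to be independent, and replace $X_i$ by $Y_i$ for one index $i$ at a time. Condition on the sets in the other blocks, and let $Z$ be their union. If $Z$ contains a member of $\mathcal W$, the replacement has no effect. Otherwise, let $E$ be the set of $u\in U_i$ such that $Z\cup\{u\}$ contains a member of $\mathcal W$. No member has two elements in $U_i$, so the whole union contains a member exactly when the set in block $i$ meets $E$. By assumption, the replacement does not increase the probability of this event.
\end{proof}

\subsection{Proof of Lemma \ref{lem:star}}

\begin{proof}
Let $\rho=|E|/m^c$, and suppose first that $\rho\le1/(2s)$. For $v\in V$, let $f(v)$ be the fraction of the $m^{c-1}$ edges through $v$ that belong to $E$. Call $v$ \emph{light} if $f(v)\le1/s$.

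The average of $f$ over each part is $\rho$, so at most $s\rho m$ vertices of a part are not light. By~\eqref{eq:facts}, the number of edges with no light vertex is therefore at most
\[
(s\rho m)^c\le s\cdot2^{-(c-1)}\rho m^c\le|E|/2.
\]
Hence at least half of the edges of $E$ contain a light vertex, which gives
\begin{equation}
\label{eq:light}
\sum_{v\text{ light}}f(v)\ge\frac{|E|}{2m^{c-1}}=\frac{\rho m}2.
\end{equation}

Condition on $r=v$ for a light vertex $v$. Each $|S\cap V_i|$ has mean $m/k\ge2s$. So with probability at least $1-ce^{-s/4}\ge1/2$, all of these sizes are at least $s$. Condition also on such a choice of sizes. We can then generate each $S\cap V_i$ by drawing $s$ independent uniform vertices from $V_i$ and adding uniformly chosen new vertices until the prescribed size is reached.

For each $j\in[s]$, the vertex $v$ and the $j$-th draws from the other $c-1$ parts form an edge of $H(v,S)$. These $s$ edges are independent and uniform among the edges through $v$. Since $sf(v)\le1$, one of them belongs to $E$ with probability
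\[
1-(1-f(v))^s\ge sf(v)/2.
\]
Averaging over $r$ and using~\eqref{eq:light},
\[
\Pr[H(r,S)\cap E\ne\emptyset]\ge\frac1{cm}\sum_{v\text{ light}}\frac{sf(v)}4\ge\frac{s\rho}{8c}=\frac{p|E|}{32c}.
\]

If $\rho>1/(2s)$, apply this bound to a subset of $E$ of size $\lfloor m^c/(2s)\rfloor\ge m^c/(4s)=1/p$. The probability is then at least $1/(32c)$.
\end{proof}

\section{Circuits computing arborescences}
\label{sec:upper}

We first recall the exact circuit with subtraction, and then construct the approximate circuits without it.

\begin{proof}[Proof of Theorem~\ref{th:fgk}]
We follow~\cite{FGK16}. For $n\ge2$, let $d=\min_ux_{un}$, and define weights on the digraph without the vertex $n$ by
\[
x'_{uv}=\min\{x_{uv},\ x_{un}+x_{nv}-d\}.
\]
We claim that $\ARB_n(\vec x)=d+\ARB_{n-1}(\vec x')$. Applying this identity $n-1$ times uses $O(n^3)$ gates.

For positive arc variables $\vec y$, let $F_n(\vec y)=\sum_T\prod_{uv\in T}y_{uv}$, summed over all arborescences. By the directed matrix-tree theorem, $F_n(\vec y)$ is the determinant of the $n\times n$ matrix with diagonal entries $\sum_{u\ne v}y_{uv}$ (including $u=0$) and off-diagonal entries $-y_{uv}$. Let $D=\sum_uy_{un}$ be its last diagonal entry. The Schur complement of this entry is the matrix of the same form for
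\[
y'_{uv}=y_{uv}+y_{un}y_{nv}/D.
\]
Thus $F_n(\vec y)=D\cdot F_{n-1}(\vec y')$. Set $y_{uv}=t^{x_{uv}}$ and let $t\to0^+$. All terms are positive, so $D=\Theta(t^d)$ and $y'_{uv}=\Theta(t^{x'_{uv}})$. Comparing the orders of the two sides proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
For a set $F$ of arcs, let $\beta_F(\vec x)$ be the least $t\ge0$ such that every vertex is reachable from $0$ using arcs of $F$ and arcs of weight at most $t$. This is the largest bottleneck distance from $0$ after the weights in $F$ are set to $0$. The Floyd--Warshall recursion computes it with $O(n^3)$ gates $\min$ and $\max$. For an integer $0\le j\le n$, let
\[
C_j(\vec x)=\min_{|F|\le j}\Big(\sum_{uv\in F}x_{uv}+n\,\beta_F(\vec x)\Big).
\]
This is a $(\min,\max,+)$ circuit of size $O((n^2+1)^jn^3)$. For each $F$, some arborescence has all its arcs outside $F$ of weight at most $\beta_F(\vec x)$. Hence $C_j(\vec x)\ge\ARB_n(\vec x)$.

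Conversely, let $F$ consist of the $j$ heaviest arcs of an optimal arborescence. Each of its other arcs weighs at most $\ARB_n(\vec x)/(j+1)$. So $C_0(\vec x)\le n\cdot\ARB_n(\vec x)$, and in general
\[
C_j(\vec x)\le\Big(1+\frac n{j+1}\Big)\ARB_n(\vec x).
\]
For $2\le\alpha\le n$, the choice $j=\lceil2n/\alpha\rceil$ gives a factor of at most $1+\alpha/2\le\alpha$.
\end{proof}

\end{document}
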